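\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bprf}{\noindent{\it Proof.~}}
\newcommand{\eprf}{\hfill $\square$\bigskip\par}
\newcommand{\pitr}{\mathbb{P}_3}
\newcommand{\ci}{\mathbb{C}}
\newcommand{\qu}{\mathbb{Q}}
\newcommand{\stat}[1]{\medskip\noindent{\bf (#1)}}

\begin{document}

\begin{center}
{\Large An octic with 170 nodes and a dodecic with 620 nodes}\\[0.3cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{0. Introduction.}
A {\it node} of a surface is an ordinary double point. Let $\mu(d)$ be the largest
number of nodes on a surface of degree $d$ in $\pitr=\mathbb{P}_3(\ci)$ which has
no other singularities. This number is known only for $d\leq 6$
(cf.\ \cite{beauville}, \cite{barth}, \cite{jr}). In higher degree, Miyaoka's bound
$\mu(d)\leq\frac49d(d-1)^2$ \cite{miyaoka} is approached by a few very symmetric
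surfaces. Among them are the octic of Endra\ss\ with $168$ nodes \cite{endrass}
and the dodecic of Sarti with $600$ nodes \cite{sarti}. This note gives a surface
with more nodes in each of these two degrees.

For the octic, consider $\pitr$ as the hyperplane $x_1+\dots+x_5=0$ in
$\mathbb{P}_4$ and denote by $s_k$ the elementary symmetric functions of the $x_i$.

\stat{0.1} {\it Let $\sigma$ be the real root of $\sigma^3-2\sigma^2+\sigma-1=0$
and put $\gamma=\sigma/(1+\sigma)^2$. The octic
\[
X_8:\qquad (1+\sigma)\,(s_4-\gamma s_2^2)^2=4s_3\,(s_5-\gamma s_2s_3)
\]
has exactly $170$ singular points. All of them are nodes and all of them are real.}

\medskip
For the dodecic, use coordinates $(x:y:z:w)$. Let $Q=x^2+y^2+z^2$, and let $I$ and
$B$ be the icosahedral invariants of degree $6$ and $10$ written down in section
{\bf 5.}

\stat{0.2} {\it Put $L=\frac{2+6\sqrt5}{11}\,Q-w^2$. The dodecic
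\[
X_{12}:\qquad (216I+5Q^3+30Q^2L+24QL^2-32L^3)^2=437400\,LB
\]
has exactly $620$ singular points. All of them are nodes.}

\medskip
Each surface is invariant under a group of order $120$ acting on $\pitr$. The
nodes form the following orbits:

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l||l|l}
surface&group&orbits of nodes\\
\hline
$X_8$&$S_5$&$60,\ 60,\ 30,\ 20$\\
$X_{12}$&$A_5\times\mathbb{Z}_2$&$120$, six times $60$, four times $30$, $20$
\end{tabular}
\end{center}

\noindent
Together with Miyaoka's bound this gives
\[
170\leq\mu(8)\leq174,\qquad 620\leq\mu(12)\leq645 .
\]
The exact values remain open. The two surfaces are related to earlier work as follows.
\begin{enumerate}
\item Krei\ss\ \cite{kreiss} and Gallarati \cite{gallarati} constructed octics with
$160$ nodes. Endra\ss\ reached $168$ in 1995 with dihedral symmetry. As far as I
know, his number has not been improved since (cf.\ \cite{bauer}). The idea of
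looking for nodes among the invariants of the symmetric group goes back to Segre's
cubic, and was used by Goryunov \cite{goryunov} and van Straten \cite{straten}. In
section {\bf 8.} we show that $170$ is the maximum for $S_5$-invariant octics.
\item Sarti's surface belongs to the pencil of dodecics invariant under the
reflection group of the $600$-cell. The analogous pencils for the primitive complex
reflection groups were studied by Bonnaf\'e \cite{bonnafe}. The group used here is
the much smaller stabilizer of a vertex of the $600$-cell, so there are more
parameters at our disposal. The ten planes $B=0$ are those of Barth's decic
\cite{barth}.
\item Both equations have the shape ``a square equals a product'', which produces
nodes by the construction of B.~Segre \cite{segre}. This accounts for $60$ nodes of
$X_8$ and for $390$ nodes of $X_{12}$. As in \cite{barth} and \cite{endrass}, the
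other nodes lie on planes of symmetry. They can be determined by elimination in one
variable, because the discriminants of the two groups are swept out by tangent
lines of a curve (cf.\ \cite{shcherbak}). The form of this fact that we need is
proved below.
\end{enumerate}
All computations in the proofs can be done by hand. Decimal values serve only to
compare real numbers.

\paragraph{1. Reflection groups and singular points.}
Let $F$ be a form on $V=\ci^4$, invariant under a finite group $K$ which fixes a
vector $p\neq0$. Write $V=V^K\oplus N$ with $N$ invariant, and assume that $N$ is a
sum of pairwise non-isomorphic irreducible representations $N_j$, each defined over
$\mathbb{R}$.

\stat{1.1} (a) {\it The point $p$ is singular on $\{F=0\}$ if and only if the
restriction of $F$ to $V^K$ and its differential vanish at $p$.}\\
(b) {\it Such a point is a node if and only if the restriction of $F$ to an affine
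chart of $\mathbb{P}(V^K)$ has non-degenerate Hessian at $p$, and the Hessian of
$F$ at $p$ does not vanish identically on any $N_j$.}

\medskip
\bprf The differential of $F$ at $p$ is $K$-invariant, so it vanishes on $N$. The
Hessian is $K$-invariant too. By Schur's lemma, $V^K$ and the $N_j$ are mutually
orthogonal for it, and on each $N_j$ it is zero or non-degenerate.
\eprf

We call the reflecting hyperplanes of a finite reflection group its {\it mirrors}.
The following is a standard consequence of Chevalley's theorem
(cf.\ \cite{humphreys}, chapter 3).

\stat{1.2} {\it At a point on no mirror, the basic invariants are local
coordinates. At a point on exactly one mirror $z=0$, they are local coordinates on
the quotient by $z\mapsto-z$.}

\paragraph{2. Equation of the octic.}
Let $V=\{x\in\ci^5\mid\sum x_i=0\}$ and attach to $x\in V$ the polynomial
\[
P(T)=\prod_{i=1}^5(T-x_i)=T^5+aT^3+bT^2+cT+e .
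\]
The basic invariants of $S_5$ are $a=s_2$, $b=-s_3$, $c=s_4$, $e=-s_5$. The
{\it type} of $x$ is the partition of $5$ given by the multiplicities of the roots
of $P$. Put $m=1+\sigma$, so that $\gamma=\sigma/m^2$. Then $X_8$ is defined by
\[
\Phi(a,b,c,e)=m(c-\gamma a^2)^2-4b(e-\gamma ab).
\]
The number $\sigma=1.75487\ldots$ has degree three over $\qu$. We use the relations
\[
\sigma^3=2\sigma^2-\sigma+1,\qquad \frac1\sigma=(\sigma-1)^2,\qquad
\frac5m=\sigma^2-3\sigma+4 .
\]

Identify a tangent vector $(a',b',c',e')$ with the polynomial $a'T^3+b'T^2+c'T+e'$.
Then $d\Phi$ is a linear form on the space $\mathcal{C}$ of polynomials of degree
at most three. The differential of $x\mapsto P$ maps $\xi\in V$ to
$-\sum\xi_iP/(T-x_i)$. Its image consists of the multiples of
\[
G=\gcd(P,dP/dT)
\]
in $\mathcal{C}$: it is contained in this space, and both have dimension
$4-\deg G$. Hence:

\stat{2.1} {\it A point of $X_8$ is singular if and only if $d\Phi$ vanishes on
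all multiples of $G$ in $\mathcal{C}$.}

\medskip
The case $\deg G=1$ leads to the following statement.

\stat{2.2} {\it Up to scaling and permutations, there is exactly one point of $X_8$
with $b\neq0$ at which $d\Phi$ is proportional to the evaluation at some $t\in\ci$.
For this point $t=1$, $a=-m$, $b=m(\sigma-1)/\sigma$ and
\[
P=(T-1)^2\bigl(T^3+2T^2+(2-\sigma)T-\sigma^{-2}\bigr).
\]
It is real and of type $(2,1,1,1)$.}

\medskip
\bprf Since $\partial_e\Phi=-4b$, the condition is $d\Phi=-4b\,(t^3,t^2,t,1)$. The
derivatives with respect to $c$, $b$, $a$ turn it into
\[
c-\gamma a^2=-\frac{2bt}{m},\qquad e=b(t^2+2\gamma a),\qquad \gamma(2at+b)=-t^3 .
\]
By the first two equations, $\Phi=4b^2(t^2/m-t^2-\gamma a)$. So $\Phi=0$ is
equivalent to $a=-mt^2$. The third equation then gives
$b=m(\sigma-1)t^3/\sigma$. Thus $t\neq0$, and we scale to $t=1$. We obtain
$c=\sigma-2+2/\sigma$ and $e=-(\sigma-1)^2/\sigma=-\sigma^{-2}$, which gives the
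stated $P$. Its cubic factor has the signs $-,+,-,+$ at $T=-2,-1,0,1$. So it has
three distinct real roots, all different from $1$.
\eprf

\paragraph{3. Singular points of the octic.}
We treat first the points with $b=0$.

\stat{3.1} {\it The singular points of $X_8$ with $b=0$ form the orbit of
$(0:1:-1:\sqrt\sigma:-\sqrt\sigma)$. These are $60$ nodes.}

\medskip
\bprf At a point of $X_8$ with $b=0$ we have $c=\gamma a^2$, and the differential
of the equation is $-4e\,db$. Now $b=-\frac13\sum x_i^3$. Its differential on $V$
vanishes only if all $x_i^2$ are equal, and for five numbers with sum zero this
forces $x=0$. So the point is singular exactly if $e=0$. Then $a\neq0$, and scaling
to $a=-m$ gives $P=T(T^2-1)(T^2-\sigma)$.

The roots are distinct. The $120$ permutations of them are proportional only in
pairs $\pm x$, since $\sigma>1$. By {\bf (1.2)}, the functions $b$, $c-\gamma a^2$,
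$e-\gamma ab$ are local coordinates on the chart $a=-m$ of $\pitr$. In these
coordinates $\Phi$ is a non-degenerate quadratic form.
\eprf

\stat{3.2} {\it The singular points of $X_8$ with $b\neq0$ form three real orbits.
They have the types $(2,1,1,1)$, $(3,1,1)$, $(2,2,1)$ and the lengths $60$, $20$,
$30$.}

\medskip
\bprf A point of type $(1,1,1,1,1)$ is smooth by {\bf (2.1)}, because
$\partial_e\Phi\neq0$. By {\bf (2.1)} and {\bf (2.2)} there is exactly one singular
orbit of type $(2,1,1,1)$.

The remaining points lie, up to permutation, on the lines $x_1=x_2=x_3$ and
$x_1=x_2$, $x_3=x_4$. By {\bf (1.1)}(a) we have to find the multiple zeros of
$\Phi$ on these lines. On both of them we put $a=-ms$ and use $s$ as parameter.

{\it The line $x_1=x_2=x_3$.} If $x_1=0$, then $b=0$. So we may scale to $x_1=1$,
and
\[
P=(T-1)^3(T^2+3T+a+6),\qquad (b,c,e)=(-3a-10,\ 3a+15,\ -a-6).
\]
Substitution gives
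\begin{align*}
\Phi={}&(3\sigma^2-\sigma+1)s^4-6(2\sigma^2+6\sigma-1)s^3+(3\sigma^2+204\sigma+6)s^2\\
&-(10\sigma^2+308\sigma+58)s+225\sigma-15\\
={}&(\sigma s-2\sigma-1)^2\,\bigl[(\sigma+1)s^2-(28\sigma^2-66\sigma+46)s+45-15\sigma\bigr].
\end{align*}
The last factor is approximately $2.755s^2-16.407s+18.677$. It has one root in
$(1.4,2)$ and one in $(4,5)$. So the only multiple root is
$s=2+1/\sigma\approx2.570$, and it is exactly double.

The points of type $(3,2)$ and $(4,1)$ correspond to $s=15/(4m)\approx1.361$ and
$s=10/m\approx3.630$. Hence they are not on $X_8$, and the singular point has type
$(3,1,1)$. At this point $a\approx-7.08$, so $T^2+3T+a+6$ has real roots.

{\it The line $x_1=x_2$, $x_3=x_4$.} If $x_5=0$, then $b=0$. So we may scale to
$x_5=-2$, and
\[
P=\Bigl(T^2-T+\frac{a+3}2\Bigr)^2(T+2),\qquad
(b,c,e)=\Bigl(a+5,\ \frac{(a+3)(a-5)}4,\ \frac{(a+3)^2}2\Bigr).
\]
Substitution gives
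\begin{align*}
16\Phi={}&(2\sigma^2-3\sigma)s^4+(100\sigma^2-4\sigma+76)s^3-(362\sigma^2-4\sigma+404)s^2\\
&+(260\sigma^2+168\sigma+868)s+225\sigma-1215\\
={}&(s+3\sigma^2-5\sigma-2)^2\\
&\cdot\bigl[(2\sigma^2-3\sigma)s^2+(118\sigma^2-42\sigma+90)s-45(3\sigma^2-2\sigma+2)\bigr].
\end{align*}
The last factor is approximately $0.895s^2+379.7s-347.8$. It has one negative root
and one root in $(0,1)$. So the only multiple root is
$s=2+5\sigma-3\sigma^2\approx1.536$, and it is exactly double. The corresponding
point has type $(2,2,1)$, since the types $(3,2)$ and $(4,1)$ do not occur on
$X_8$. Here $a\approx-4.23$, so $a+3<0$ and the point is real.

At the three points $s$ or $t$ has been normalized by prescribing a distinguished
root of $P$. So different permutations of the coordinates give non-proportional
vectors, and the orbits have the lengths $5!/2$, $5!/6$, $5!/4$.
\eprf

\paragraph{4. The singular points of the octic are nodes.}
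We apply {\bf (1.1)}(b) to the three points of {\bf (3.2)}, with $K$ the stabilizer
of the vector.

\stat{4.1} {\it The Hessian along $\mathbb{P}(V^K)$ is non-degenerate.}

\medskip
\bprf For the types $(3,1,1)$ and $(2,2,1)$, the parameter $s$ is a local
coordinate on the line, and the root is exactly double.

For the type $(2,1,1,1)$, use on the mirror $x_1=x_2$ the chart $x_1=1$. There
$c=-5-3a-2b$ and $e=4+2a+b$. The other three roots are distinct, so $a$, $b$ are
local coordinates. The equation becomes
\[
m(5+3a+2b+\gamma a^2)^2-4b(4+2a+b-\gamma ab).
\]
At $a=-m$, $b=m(\sigma-1)/\sigma$ its Hessian matrix is
\[
\frac2m\begin{pmatrix}\sigma^2+10\sigma+5&2(\sigma^2+4\sigma-1)\\
2(\sigma^2+4\sigma-1)&4\sigma^2\end{pmatrix}.
\]
The determinant $16(\sigma-1)(2\sigma^2-7\sigma+1)/m^2$ is not zero, because
$\sigma$ has degree three.
\eprf

\stat{4.2} {\it The Hessian does not vanish identically on any $N_j$.}

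\medskip
\bprf There is one summand $N_j$ for each multiple root $u$ of $P$. It contains the
direction in which two coordinates equal to $u$ are replaced by $u+\varepsilon$ and
$u-\varepsilon$. This replaces $P$ by $P-\varepsilon^2R$, where $R=P/(T-u)^2$. So
we have to show that $d\Phi(R)\neq0$.

The cubic $R$ is a multiple of $G/(T-u)$, but not of $G$. If $d\Phi(R)=0$, then by
{\bf (2.1)} the form $d\Phi$ vanishes on all multiples of $G/(T-u)$ in
$\mathcal{C}$. For the type $(2,1,1,1)$ this says $d\Phi=0$, which contradicts
$b\neq0$. For the other two types $G/(T-u)$ is linear, so $d\Phi$ is proportional
to an evaluation. By {\bf (2.2)} this happens only at points of type $(2,1,1,1)$.
\eprf

Thus $X_8$ has $60+60+20+30=170$ real nodes and is smooth elsewhere. This proves
{\bf (0.1)}.

\paragraph{5. Equation of the dodecic.}
Let $\tau=\frac12(1+\sqrt5)$. Consider the icosahedron whose vertices are the
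cyclic permutations of $(\pm\tau,\pm1,0)$. Its reflection group has order $120$ and
$15$ mirrors, which form one orbit. Basic invariants are $Q=x^2+y^2+z^2$ and
(cf.\ \cite{barth})
\begin{align*}
I={}&\tau^{-3}(\tau^2x^2-y^2)(\tau^2y^2-z^2)(\tau^2z^2-x^2),\\
B={}&\frac1{15\sqrt5\,\tau^6}\,(x^2-\tau^4y^2)(y^2-\tau^4z^2)(z^2-\tau^4x^2)\\
&\cdot(x^4+y^4+z^4-2x^2y^2-2y^2z^2-2z^2x^2).
\end{align*}
The form $B$ is a product of ten distinct linear forms. In sections {\bf 5.}--{\bf 7.}
the word mirror refers to this group. Put
\begin{gather*}
\rho=\frac{2+6\sqrt5}{11}\approx1.4015,\qquad L=\rho Q-w^2,\qquad k=437400,\\
A=216I+5Q^3+30Q^2L+24QL^2-32L^3 .
\end{gather*}
Then $X_{12}$ is defined by $\Psi=A^2-kLB$. It is also invariant under
$w\mapsto-w$. The centre $(0:0:0:1)$ is not on $X_{12}$. In the chart $Q=1$ we have
\[
A=216I+\omega(L),\qquad \omega(L)=5+30L+24L^2-32L^3 .
\]

\stat{5.1} {\it On the mirror $z=0$ put $t=\tau y^2-\tau^{-1}x^2$. Then
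\[
I=-\tfrac15(t-Q)(t^2-tQ-Q^2),\qquad
B=-\tfrac1{1875}(2t-Q)^2(3t+Q)(t^2-tQ-Q^2).
\]
In particular, for $Q=1$,
\[
\frac{dI}{dt}=-\frac{t(3t-4)}5,\qquad
\frac{dB}{dt}=\frac{4t^2-1}{75}\cdot\frac{dI}{dt}.
\]}

\bprf We have $\sqrt5\,x^2=\tau Q-t$ and $\sqrt5\,y^2=t+\tau^{-1}Q$. Therefore
\begin{gather*}
5x^2y^2=-(t^2-tQ-Q^2),\qquad \tau^2x^2-y^2=\tau(Q-t),\\
\sqrt5\,(x^2-y^2)=Q-2t,\qquad \sqrt5\,(x^2-\tau^4y^2)=-\tau^2(Q+3t).
\end{gather*}
Substituting these in $I$ and $B$ gives the formulas.
\eprf

The other mirrors meet $z=0$ in six rotation axes, two of each order. In the chart
$Q=1$, the following table describes these axes and the remaining zeros of $B$. The
last row gives the length of the orbit of the line.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c||c|c|c||c|c}
&$2$-fold axes&$3$-fold axes&$5$-fold axes&\multicolumn{2}{c}{other zeros of $B$}\\
\hline
$t$&$\tau,\ -\tau^{-1}$&$\frac43$&$0$&$\frac12$&$-\frac13$\\
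$I$&$0$&$\frac1{27}$&$-\frac15$&$-\frac18$&$-\frac4{27}$\\
$kB$&$0$&$1800$&$\frac{5832}{25}$&$0$&$0$\\
orbit&$15$&$10$&$6$&$30$&$30$
\end{tabular}
\end{center}

\noindent
On $z=0$, the form $B$ vanishes to order two along the $2$-fold axes $x=0$, $y=0$
and along the lines $x=\pm y$, where $t=\frac12$. So each of these lines lies on
exactly two of the ten planes. Since $15+30=\binom{10}2$, their orbits contain all
lines in which two of the planes meet.

\paragraph{6. Singular points of the dodecic with $A=0$.}
These are the points with $A=0$ at which the surface $LB=0$ is singular.

\stat{6.1} {\it There are $390$ such points, and they are nodes.}

\medskip
\bprf The quadric $L=0$ is smooth. So a singular point of $LB=0$ lies on two of the
ten planes, or it satisfies $L=B=0$.

On the $45$ lines where two planes meet, $Q$ vanishes only at the centre. In the
chart $Q=1$, the polynomial $A$ restricts to $\omega(L)$ on $15$ of them and to
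$\omega(L)-27$ on the other $30$. The roots are
\[
L=-\tfrac12,\ \tfrac18(5\pm3\sqrt5),\qquad\text{resp.}\qquad
L=1,\ \tfrac18(-1\pm3\sqrt5).
\]
They are simple and different from $0$ and $\rho$. So each line meets $A=0$
transversally in six points, at which $L\neq0$. There $A$ and the equations of the
two planes are local coordinates. This gives $270$ nodes.

Now let $A=L=B=0$. If $Q=0$, then $w=I=0$ and all coordinates vanish. So we may
take $Q=1$, and then $I=-\frac5{216}$ and $w^2=\rho$. By the table, no point of a
mirror has $B=0$ and this value of $I$. Hence we get $240$ vectors, that is, $120$
points of $\pitr$. By {\bf (1.2)}, $A$, $L$, $B$ are local coordinates at these
points, so they are nodes.
\eprf

\paragraph{7. Singular points of the dodecic with $A\neq0$.}
At such a point $L\neq0$ and $B\neq0$, so it is not on a $2$-fold axis. Consider
$\Psi$ as a function of $Q$, $I$, $B$, $L$. Since $\partial_I\Psi=432A\neq0$, a
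singular point lies on a mirror by {\bf (1.2)}. We may assume that this is $z=0$.

\stat{7.1} {\it At a singular point on $z=0$ and on no other mirror, the second
derivative of $\Psi$ with respect to $z$ is not zero.}

\medskip
\bprf For fixed $w$, the differential of $\Psi$ in $(Q,I,B)$ is not zero. By
{\bf (1.2)} the same holds in the coordinates $(x,y,z^2)$. The derivatives with
respect to $x$ and $y$ vanish, so the one with respect to $z^2$ does not.
\eprf

\stat{7.2} {\it There is no singular point on $z=Q=0$.}

\medskip
\bprf Scale to $t=1$. By {\bf (5.1)}, $A=-\frac{216}5-32L^3$ and
$\Psi=A^2+\frac{69984}{25}L$, where $L=-w^2$. A zero has $L\neq0$ and $A\neq0$. At
a multiple zero $A=2L\,\partial_LA$, which gives $L^3=\frac{27}{100}$ and
$A=-\frac{1296}{25}$. But then $\Psi=0$ gives $L=-\frac{24}{25}$, a contradiction.
\eprf

From now on $Q=1$, and $\Psi$ denotes the restriction to $z=0$, as a function of
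$t$ and $L$. Away from the $2$-fold axes $t$ is a local coordinate, and so is $L$
when $w\neq0$. The plane $w=0$ is given by $L=\rho$. Put
\[
u=2t+1,\qquad v=\tfrac{27}4\,u(u-2)=\tfrac{27}4(4t^2-1).
\]
By {\bf (5.1)} we have the identities
\begin{equation}
\partial_t\Psi=432\,\frac{dI}{dt}\,(A-2vL),\qquad
L\,\partial_L\Psi=A\,(2L\omega'-A)+\Psi .
\tag{$*$}
\end{equation}

\stat{7.3} {\it The $3$-fold axes contain $20$ singular points, which are nodes.
The $5$-fold axes contain none.}

\medskip
\bprf We have $\omega(\rho)\approx6.10$. The table then shows that the points of
these axes with $w=0$ are not on $X_{12}$. By {\bf (1.1)}(a) and $(*)$, the
singular points on an axis are the common zeros of $\Psi$ and $A-2L\omega'$.

On a $3$-fold axis, $A=8+\omega$, $\Psi=A^2-1800L$ and
\[
A-2L\omega'=(2L-1)(80L^2+4L-13).
\]
The quadratic factor is irreducible over $\qu$. It has a negative root, at which
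$\Psi>0$, so neither of its roots is a zero of $\Psi$. At $L=\frac12$ we have
$A=30$ and $\Psi=0$. This zero of $\Psi$ is exactly double, since it is a simple
root of $A-2L\omega'$. Moreover $2vL=\frac{165}4\neq A$ there, and $dI/dt$ has a
simple zero at $t=\frac43$. So $\partial_t^2\Psi\neq0$ by $(*)$. The stabilizer
$S_3$ acts irreducibly on the plane normal to the axis. By {\bf (1.1)}(b), the two
points $L=\frac12$ on each of the ten axes are nodes.

On a $5$-fold axis, $A=\omega-\frac{216}5$ and $\Psi=A^2-\frac{5832}{25}L$. With
$l=20L$ we find
\[
50\,(A-2L\omega')=l^3-9l^2-75l-1910 .
\]
This cubic has a single real root, which lies in $(18.5,18.6)$. So it is
irreducible over $\qu$. At the real root, $0.925<L<0.93$ and $A<-15.2$. Hence
$A^2>231$, whereas $\frac{5832}{25}L<217$. So no root of the cubic is a zero of
$\Psi$.
\eprf

It remains to consider the points on no axis. There $dI/dt\neq0$. If
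$\partial_t\Psi=0$, then $A=2vL$ by $(*)$, and so $vL\neq0$. Modulo $A-2vL$ we have
$\Psi\equiv L(4v^2L-kB)$. Therefore, by {\bf (5.1)}, the ideal
$(\Psi,\partial_t\Psi)$ is locally generated by the equations
\begin{align*}
\text{(i)}\qquad&\omega(L)-\tfrac{27}5(u-3)(u^2-4u-1)-2vL=0,\\
\text{(ii)}\qquad&25u^2L+4(3u-1)(u^2-4u-1)=0.
\end{align*}
By the second identity in $(*)$, adding $\partial_L\Psi$ to this ideal amounts to
adding
\[
\text{(iii)}\qquad\omega'(L)-v=0 .
\]

\stat{7.4} {\it The singular points with $A\neq0$, $w\neq0$ which lie on no axis
are $180$ nodes.}

\medskip
\bprf By {\bf (1.1)}(a) we have to solve (i), (ii), (iii). Since
$\omega=\frac1{12}(4L-1)\,\omega'+24L+\frac{15}2$, equation (iii) reduces (i) to
\[
\Bigl(24-\frac{5v}3\Bigr)L+\frac{15}2-\frac v{12}-\frac{27}5(u-3)(u^2-4u-1)=0 .
\]
Eliminating $L$ by (ii) and multiplying by $\frac{400}3u^2$, we obtain
\begin{multline*}
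405u^4-2826u^3+5256u^2-992u-512\\
=(9u+2)(9u^2-36u+16)(5u-16)=0 .
\end{multline*}
For $u=\frac{16}5$ we get $L\approx0.478$ from (ii), so that
$\omega'(L)\approx31.0$, while $v=25.92$. Thus (iii) fails. At the other three
roots it holds:
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
$u$&$L$&$v=\omega'(L)$\\
\hline
$-\frac29$&$-\frac13$&$\frac{10}3$\\
$2\pm\frac23\sqrt5$&$\frac18(5\mp\sqrt5)$&$15\pm9\sqrt5$
\end{tabular}
\end{center}
These three solutions satisfy $vL\neq0$, $L\neq\rho$ and $u\neq1,\frac{11}3$. So
they have $A\neq0$ and $w\neq0$, and they lie on no axis.

The roots of the quartic are simple, and (ii) expresses $L$ in terms of $u$. Hence
$(\Psi,\partial_t\Psi,\partial_L\Psi)$ is the maximal ideal at each of the three
points. In other words, they are nodes of the plane curve $X_{12}\cap\{z=0\}$. By
{\bf (7.1)} and {\bf (1.1)}(b) they are nodes of $X_{12}$. Each solution gives four
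points $(\pm x:\pm y:0:\pm w)$ on each of the $15$ mirrors.
\eprf

\stat{7.5} {\it The singular points with $A\neq0$, $w=0$ are $30$ nodes.}

\medskip
\bprf We apply {\bf (1.1)} to the group generated by $z\mapsto-z$ and
$w\mapsto-w$. So we have to solve (i) and (ii) with $L=\rho$. For $L=-4u$ the left
hand sides of (i) and (ii) are
\[
\tfrac15(11u^2+u-1)(953u+56)\qquad\text{and}\qquad-4(11u^2+u-1)(2u+1).
\]
The number $u_0=-\rho/4$ is a root of $11u^2+u-1$. Hence $(u_0,\rho)$ is a
solution. It has $vL\neq0$ and lies on no axis.

For $L=\rho$, equation (ii) becomes
\[
(u-u_0)\Bigl(12u^2+(22\rho-52)u+\frac{16}\rho\Bigr)=0,
\]
and the quadratic factor has non-real roots. If one of them satisfied (i), then so
would its conjugate, and the two real cubics (i), (ii) in $u$ would be
proportional. But the ratio of the coefficients of $u$ and $u^3$ is $11-5\rho$ in
(i) and $\frac13$ in (ii). So $u_0$ is the only solution.

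Since $u_0$ is a simple root of (ii), we have $\partial_t^2\Psi\neq0$ there. It is
not among the solutions found in {\bf (7.4)}, so $\partial_L\Psi\neq0$. Thus the
second derivative with respect to $w$ is not zero. The same holds for $z$ by
{\bf (7.1)}. Therefore the point is a node. There are two such points on each of
the $15$ mirrors.
\eprf

Thus $X_{12}$ has $390+20+180+30=620$ nodes and is smooth elsewhere. This proves
{\bf (0.2)}.

\paragraph{8. The octic is optimal for its symmetry.}
Miyaoka's bound leaves room for four more nodes in degree eight. They cannot be
obtained with the group of section {\bf 2.}

\stat{8.1} {\it An $S_5$-invariant octic in $\mathbb{P}(V)$ whose only
singularities are nodes has at most $170$ of them.}

\medskip
\bprf The equation is invariant under $A_5$, and so under a $5$-cycle. Choose
coordinates $y_1,\dots,y_4$ on $V$ on which this cycle acts with the weights
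$1,2,3,4$ modulo $5$. Its fixed points in $\pitr$ are the four coordinate points,
and they are equivalent under $S_5$. The only invariant monomial $y_1^6y_iy_j$ with
$i,j\in\{2,3,4\}$ is $y_1^6y_2^2$. So the Hessian at $(1:0:0:0)$ has rank at most
one, and no fixed point is a node. Hence the number of nodes is divisible by five.
By \cite{miyaoka} it is at most $174$.
\eprf

\end{document}
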